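# A short proof of the classification of multiple codings in self-similar sets with complete overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajani, Jiang, Kong, Li and Xi classified a family of overlapping self-similar sets by the sets $U_k$ of points with exactly $k$ codings. We derive their classification from one identity for the number of codings, and their dimension and measure theorem from one series. A final section treats their local dimension theorem: one of its formulas is false, and we prove the others.

## 1. Statements and previous work

Let $f_i(x)=r_ix+b_i$, where $1\le i\le m$ and $0<r_i<1$. Let $E$ be the attractor, $I=[a,b]$ its convex hull, and $I_i=f_i(I)$ the *basic intervals*. For a word $w=w_1\cdots w_n$ put $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$ and $r_w=r_{w_1}\cdots r_{w_n}$. We assume the hypotheses of [1]:

- **(H1)** $a=f_1(a)<f_2(a)<\dots<f_m(a)<f_m(b)=b$.
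- **(H2)** $I_i\cap I_{i+2}=\emptyset$ for $1\le i\le m-2$.
- **(H3)** Some intersection $I_i\cap I_{i+1}$ is empty, and some is not.
- **(H4)** If $I_i\cap I_{i+1}\ne\emptyset$, then $I_i\cap I_{i+1}=f_{im^{u_i}}(I)=f_{(i+1)1^{v_i}}(I)$ for some integers $u_i,v_i\ge1$.

For all other $i$, including $0$ and $m$, put $u_i=v_i=\infty$, with the convention $r^\infty=0$.

A *coding* of $x$ is a sequence $\omega\in\{1,\dots,m\}^{\mathbb N}$ with $x=\pi(\omega):=\lim_n f_{\omega_1\cdots\omega_n}(0)$. Let $N(x)$ be the cardinality of the set of codings of $x$, and let $U_k=\{x:N(x)=k\}$. We write $\dim$ for Hausdorff dimension.

The main theorem of [1] is the following classification.

**Theorem 1.** *(A) The following are equivalent.*

1. $I_1\cap I_2\neq\emptyset$ *or* $I_{m-1}\cap I_m\ne\emptyset$.
2. $\dim U_k=\dim U_1$ *for every integer* $k\ge1$.
3. $f_1(b)\in U_{\aleph_0}$ *or* $f_m(a)\in U_{\aleph_0}$.
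4. $|U_{\aleph_0}|=\aleph_0$.
5. $U_1$ *is not closed.*

*(B) The following are equivalent.*

1. $I_1\cap I_2=I_{m-1}\cap I_m=\emptyset$.
2. $\dim U_k=\dim U_1$ *for* $k=1,2,4,8,\dots$, *and* $U_k=\emptyset$ *for all other integers* $k\ge1$.
3. $f_1(b)\notin U_{\aleph_0}$ *and* $f_m(a)\notin U_{\aleph_0}$.
4. $U_{\aleph_0}=\emptyset$.
5. $U_1$ *is closed.*

For its quantitative companion, let $d>0$ and put
$$q_i=r_i^d,\quad Q=\sum_i q_i,\quad \Gamma=\sum_i q_iq_m^{u_i},\quad \xi=q_m^{u_1},\quad \eta=q_1^{v_{m-1}},$$
$$G(d)=Q-\Gamma,\qquad F(d)=Q-\Gamma\,\frac{2-\xi-\eta}{1-\xi\eta}.$$

**Theorem 2.** *The equation $G=1$ has a unique positive root $t$, the equation $F=1$ has a largest root $s$, and $0<s<t<1$. Moreover:*

1. $\dim U_{2^{\aleph_0}}=\dim E=t$ *and* $\mathcal H^t(U_{2^{\aleph_0}})=\mathcal H^t(E)\in(0,\infty)$.
2. $\dim U_1=s$ *and* $\mathcal H^s(U_1)\in(0,\infty)$. *For every integer $k\ge2$ with $U_k\ne\emptyset$, we have $\dim U_k=s$ and $\mathcal H^s(U_k)=\infty$.*

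In [1], $s$ is called "the root" in $(0,1)$, but there can be more than one. Take $m=6$, all $r_i=1/6$, and overlaps exactly at $i=2,3,4$, with $u_i=v_i=1$. Then $F=6q-6q^2$ with $q=6^{-d}$, and both solutions $q=(3\pm\sqrt3)/6$ give $d\in(0,1)$.

### Previous proofs

The only proof of these theorems that I know is in [1]. There Theorem 1 takes sixteen lemmas and propositions, many of which identify codings digit by digit. Theorem 2 also uses two graph-directed constructions, a case analysis for their transitivity, and the Mauldin–Williams and Perron–Frobenius theorems.

Particular systems are treated in [2, 3], and a related system outside this class in [4]. As noted in [1], $\dim E$ was also obtained by Deng, Harding and Hu [5]. The recent paper [6] studies coding multiplicity in other settings, mainly finite overlap sets and transversal families.

### What is new

The contribution is the proof. If $g$ is the increasing similarity from $I$ onto an overlap, then
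$$N(g(y))=N(f_1(y))+N(f_m(y))\qquad\text{for every }y\in I.$$
We start from a uniquely coded point and use this identity to follow $N$ as letters are prepended. This handles finite and countable multiplicities together, and proves Theorem 1 in §§2–3.

For Theorem 2 (§4), one series gives the Hausdorff measure estimates, the dimension formulas, the choice of root and the infinite measure of $U_k$. No graph or matrix is needed. Beyond basic topology and measure theory, we use only two facts:

- A nonempty compact metric space without isolated points has cardinality $2^{\aleph_0}$.
- If a probability measure on $K\subset\mathbb R$ gives mass at most $C|J|^d$ to every short interval $J$, then $\mathcal H^d(K)>0$. This is the mass distribution principle [10].

Some ingredients are borrowed. The test points in §3, the forbidden words and the use of disjoint copies in §4 come from [1], where the identity above is used in Case B below. Lemma 3 is the standard branching observation [7, 8]. The measure in Proposition 6 is built by Patterson's method [9].

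## 2. Counting codings

**We write $wy$ for $f_w(y)$ and $wA$ for $f_w(A)$.** Thus $1b=f_1(b)$ and $ma=f_m(a)$.

By (H1)–(H3), we have $m\ge3$ and only consecutive basic intervals meet. Put
$$O=\bigcup_i(I_i\cap I_{i+1}),\qquad M=I\setminus(I_1\cup I_m)=(1b,ma)\neq\emptyset.$$
When $u_i<\infty$, call $im^{u_i}$ and $(i+1)1^{v_i}$ *overlap words*. They define the same map $g_i$, because an increasing affine map is determined by the image of $I$. For $y\in I$, (H4) gives
$$iy\in I_{i+1}\iff y\in m^{u_i}I,\qquad iy\in I_{i-1}\iff y\in 1^{v_{i-1}}I. \tag{1}$$
A condition with an infinite exponent is read as false. In particular, $iy\in I_{i+1}$ requires $y\in I_m$, and $iy\in I_{i-1}$ requires $y\in I_1$.

Sorting codings by their first letter gives $N(x)=\sum_{i:\,x\in I_i}N(f_i^{-1}x)$. Hence
$$N(iy)\ge N(y),\quad\text{with equality if } iy\notin O. \tag{2}$$
By (1), the points $11y$ and $mmy$ never lie in $O$. So $a$ and $b$ have the unique codings $1^\infty$ and $m^\infty$. Also, $N(1^ny)=N(1y)$ and $N(m^ny)=N(my)$ for $n\ge1$. The two preimages of $g_iy$ are $m^{u_i}y$ and $1^{v_i}y$, so
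$$\boxed{N(g_iy)=N(1y)+N(my).} \tag{3}$$
If $u=u_1<\infty$, applying (3) repeatedly with $g_1=1m^u$ gives
$$N(1m^{nu}y)=N(1y)+nN(my)\qquad(n\ge0). \tag{4}$$

**Lemma 3.** *If $x\in E$ and $N(x)<2^{\aleph_0}$, then $x\in wU_1$ for some word $w$. Consequently $\dim(E\setminus U_{2^{\aleph_0}})\le\dim U_1$.*

*Proof.* The compact set of codings of $x$ has an isolated point. So some word $w$ begins exactly one coding of $x$, which means that $f_w^{-1}x\in U_1$. There are only countably many words. ∎

Call the alternatives (A1) and (B1) *Case A* and *Case B*. Reflecting $I$ and reversing the alphabet preserves the hypotheses. It also preserves $F$ and $G$, since $q_iq_m^{u_i}=q_{i+1}q_1^{v_i}$. So in Case A we may assume $I_1\cap I_2\ne\emptyset$. In either case we can then fix a letter $j$ with
$$1<j<m,\qquad I_j\cap I_{j+1}=\emptyset .$$
Let $c$ be the two-letter word $j(j+1)$.

By (1), if $y\in I\setminus I_1$, then $jy$ lies in no basic interval other than $I_j$. Likewise, if $y\in I\setminus I_m$, then $(j+1)y$ lies in none other than $I_{j+1}$. Therefore
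$$f_j:I\setminus I_1\to M\quad\text{and}\quad f_c:I\setminus I_m\to M\quad\text{preserve }N. \tag{5}$$
Put $V=U_1\cap M$. By (5), $V$ contains similar copies of $U_1\setminus I_1$ and $U_1\setminus I_m$, and these two sets cover $U_1$. Hence $V\ne\emptyset$ and $\dim V=\dim U_1$. Moreover, $\mathcal H^d(V)>0$ whenever $\mathcal H^d(U_1)>0$.

## 3. Proof of Theorem 1

### Case B

Here $I_1$ and $I_m$ miss $O$. Thus $N(1y)=N(my)=N(y)$, and (3) becomes $N(g_iy)=2N(y)$.

**Multiplicities.** If $iy\in O$, then by (1) we have $iy=gz$, where $g$ is an overlap map and $y$ has the form $1^nz$ or $m^nz$. So $N(iy)=2N(z)=2N(y)$. Prepending a letter therefore either preserves or doubles $N$.

By Lemma 3, every value of $N$ on $E$ is a finite power of $2$ or is $2^{\aleph_0}$. Conversely, for a fixed overlap map $g$,
$$Y_{2^\ell}:=g^\ell V\subset U_{2^\ell}.$$
With the dimension bound of Lemma 3, this proves (B2), (B3) and (B4).

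**Closedness.** Let $X$ be the compact set of sequences containing no overlap word. An overlap word can be replaced by its partner, so every unique coding lies in $X$.

Conversely, let $\omega$ be one of several codings of a point. Then some tail $i\omega'$ of $\omega$ codes a point of $O$. By (1), $\pi(\omega')$ lies in $m^{u_i}I$ or in $1^{v_{i-1}}I$. Since $I_1$ and $I_m$ miss $O$, the sequence $\omega'$ must begin with $m^{u_i}$ or $1^{v_{i-1}}$, so $\omega\notin X$.

Thus $U_1=\pi(X)$ is compact, which is (B5). It contains the self-similar Cantor set $\pi(\{1,m\}^{\mathbb N})$, so $\dim U_1>0$.

### Case A

Put $u=u_1$ and $v=v_1$, and let $h$ be the word $21^{v-1}$. Its map fixes $1b$, because $h1b=1m^ub=1b$.

**(A2).** For $y\in V$, (1) and (2) give $N(1y)=N(my)=1$. So by (4),
$$Y_k:=1m^{(k-1)u}V\subset U_k .$$
Hence $\dim U_k\ge\dim U_1$. Lemma 3 gives the reverse inequality.

**(A3).** The only coding of $1b$ that begins with $1$ is $1m^\infty$. A coding that begins with $2$ continues with a coding of $1^vb$, so it is $h$ followed by a coding of $1b$. The codings of $1b$ are therefore
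$$h^n1m^\infty\quad(n\ge0)\qquad\text{and}\qquad h^\infty. \tag{6}$$

**(A4).** The distinct points $1^nb$, $n\ge1$, all lie in $U_{\aleph_0}$. It remains to prove
$$U_{\aleph_0}\subset\bigcup_w w\big(\{1b,ma\}\cap O\big). \tag{7}$$
Let $x\in U_{\aleph_0}$. By Lemma 3, $x$ is obtained from a point of $U_1$ by prepending letters. At some step $y\mapsto iy$, the value of $N$ changes from finite to infinite. By (1) and (2), $iy=gz$ for an overlap map $g$ and a point $z$ with $N(z)\le N(y)<\infty$.

By (3), $N(1z)$ or $N(mz)$ is infinite. We treat the first possibility; the second is its mirror image. By (2), $1z\in O$. If $z\neq b$, write $z=m^{nu}z'$ with $z'\in I$ and $n$ maximal. Then $n\ge1$ and $1z'\notin O$ by (1), so (4) gives
$$N(1z)=N(z')+nN(mz')\le(n+1)N(z)<\infty,$$
a contradiction. Hence $z=b$. One of the two words for $g$ ends in $1$, so (7) follows.

**(A5).** Let $y\in M$. The points $y,1y,\dots,1^{v-1}y$ avoid $I_m$. So (1) and (2) give $N(1^{v-1}y)=N(y)$ and $hy\notin I_3$. Also $hy>1b$, because $y>1b$. Thus $hy$ lies in $I_2$ alone, whence $hy\in M$ and $N(hy)=N(y)$.

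It follows that $hV\subset V$. For $y\in V$, the points $h^ny\in U_1$ converge to $1b\notin U_1$.

### Conclusion

Exactly one of the two cases holds, and each implies every statement in its own list. Each also refutes every statement in the other list. For items 3–5 this is immediate. For item 2, note that $U_3\ne\emptyset$ in Case A, while $U_3=\emptyset$ and $\dim U_1>0$ in Case B. ∎

## 4. Proof of Theorem 2

Let $L$ be the set of words containing no overlap word. Let $L^+\supset L$ be the set of words containing no overlap word of the form $im^{u_i}$. Both include the empty word. Let $X\subset X^+$ be the corresponding compact sets of sequences.

**Lemma 4.** *Let $y\in M$, and let $w$ begin with the letter $i$. If $w\in L^+$, then $wy\notin I_{i+1}$. If $w\in L$, then $wy\notin O$.*

*Proof.* Take a shortest counterexample to the first claim. Write it as $w=im^nw'$, where $w'$ does not begin with $m$. Then $n<u_i$, so (1) gives $w'y\in I_m$. Since $y\notin I_m$, the word $w'$ is nonempty, and it must begin with $m-1$. So $w'$ is a shorter counterexample.

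The second claim follows from the first and its mirror image. ∎

**Corollary 5.**

1. *If neither of $w,w'\in L^+$ is a prefix of the other, then $wM\cap w'M=\emptyset$.*
2. *We have $\pi(X)\cap O\subset\partial O$, and $U_1$ is $\pi(X)$ minus a countable set.*
3. $E=\pi(X^+)$.

*Proof.* For (1), cancel the common prefix. By Lemma 4, for $y\in M$ the first letter of $w$ is the largest $i$ with $wy\in I_i$. The same holds for $w'$, whose first letter is different.

For (2), fix $y\in M$. If $\omega\in X$, then $\pi(\omega)$ is the limit of the points $\omega_1\cdots\omega_ny\notin O$. This proves the inclusion. If $\pi(\omega)$ has a second coding, then some tail of $\omega$ codes a point of $O$. So $\pi(\omega)$ lies in the countable set $\bigcup_w w(\partial O)$. As before, $U_1\subset\pi(X)$.

For (3), the lexicographically largest coding of a point lies in $X^+$, since replacing $im^{u_i}$ by $(i+1)1^{v_i}$ would increase it. ∎

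**Proposition 6.** *Let $(\Lambda,K)$ be $(L,\pi(X))$ or $(L^+,E)$. Put*
$$Z(d)=\sum_{w\in\Lambda}r_w^d,\qquad \delta=\inf\{d:Z(d)<\infty\}.$$
*Then $0<\delta<\infty$, $Z(\delta)=\infty$, and $0<\mathcal H^\delta(K)<\infty$.*

*Proof.* The letter $j$ can occur in an overlap word only as its first letter, and is then followed by $1$. An overlap word beginning with $j+1$ continues with $m$, and exists only if $j+1<m$. Two facts follow.

- Every word in the letters $j,j+1$ lies in $\Lambda$. Hence $\delta>0$.
- Any $w,w'\in\Lambda$ can be joined: $wcw'\in\Lambda$ if $w'$ begins with $1$, and $wjw'\in\Lambda$ otherwise.

Also $\delta<\infty$, since $Q<1$ for large $d$.

Let $Z_n$ be the part of $Z$ coming from words of length $n$. Since $Z_{n+n'}\le Z_nZ_{n'}$, the sum $Z(d)$ is finite exactly when $Z_n(d)<1$ for some $n$. This condition is open in $d$. Hence $Z(\delta)=\infty$, and $Z(d)\to\infty$ as $d\downarrow\delta$.

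Let $Z[w]$ be the part of $Z$ coming from words that begin with $w$. Choose a sequence $d\downarrow\delta$ along which $\nu(w)=\lim Z[w]/Z$ exists for every $w$. Since $Z\to\infty$, we have $\nu(w)=\sum_i\nu(wi)$. So the numbers $\nu(w)$ are the cylinder masses of a probability measure, and they vanish for $w\notin\Lambda$. For $w\in\Lambda$,
$$\tfrac12r_c^\delta\, r_w^\delta\le\nu(w)\le r_w^\delta. \tag{8}$$
The upper bound holds because $\Lambda$ is closed under taking suffixes. The lower bound holds because, for fixed $w$, the joining above is at most two-to-one in $w'$.

The intervals $wI$, with $w\in\Lambda$ of length $n$, cover $K$. By (8), $Z_n(\delta)\le 2r_c^{-\delta}$. Hence $\mathcal H^\delta(K)<\infty$.

Now let $J$ be an interval of length $\rho<1$. Consider the words $w\in\Lambda$ such that $wI$ meets $J$, $r_w\le\rho$, and every proper prefix of $w$ has ratio greater than $\rho$. By Corollary 5, their intervals $wM$ are disjoint. These intervals have length at least $\rho|M|\min_i r_i$, and they lie within distance $\rho|I|$ of $J$. So their number is bounded independently of $J$.

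By (8), $\nu(\pi^{-1}J)\le C\rho^\delta$. The mass distribution principle gives $\mathcal H^\delta(K)>0$. ∎

Define $s$ and $t$ to be the values of $\delta$ for $L$ and $L^+$. By Corollary 5 and Proposition 6, $s=\dim U_1$ and $t=\dim E$, and both $\mathcal H^s(U_1)$ and $\mathcal H^t(E)$ are positive and finite.

### The equations

Take $\Lambda=L$ and $d>s$. A word $iw$ lies in $L$ exactly when $w\in L$ begins with neither $1^{v_{i-1}}$ nor $m^{u_i}$. So
$$Z[i]=q_i\big(Z-Z[1^{v_{i-1}}]-Z[m^{u_i}]\big), \tag{9}$$
where terms with an infinite exponent are zero.

No overlap word begins with $11$ or $mm$. Hence $Z[1^n]=q_1^n\alpha$ and $Z[m^n]=q_m^n\beta$ for $n\ge1$, with $\alpha,\beta$ independent of $n$. The cases $i=1$ and $i=m$ of (9), and the sum of (9) over all $i$, give
$$\alpha=Z-\xi\beta,\qquad\beta=Z-\eta\alpha,\qquad Z-1=QZ-\Gamma(\alpha+\beta).$$
The first two equations yield $\alpha+\beta=Z(2-\xi-\eta)/(1-\xi\eta)$. The third then becomes
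$$F(d)=1-1/Z(d)\qquad(d>s).$$
Thus $F<1$ on $(s,\infty)$, and letting $d\downarrow s$ gives $F(s)=1$. So $s$ is the largest root.

For $\Lambda=L^+$, the term $Z[1^{v_{i-1}}]$ is absent from (9), and $\beta=Z$. This gives $G=1-1/Z$ for $d>t$. So $G(t)=1$ and $G<1$ on $(t,\infty)$. The root is unique, because $G=1$ is equivalent to
$$\sum_{i<m}\ \sum_{0\le n<u_i}q_iq_m^n=1,$$
and the left side is strictly decreasing in $d$.

Next, $G-F=\Gamma(1-\xi)(1-\eta)/(1-\xi\eta)>0$. Hence $G(s)>1$, and so $s<t$. Also $t=\dim E\le1$, and $G(1)=|\bigcup_iI_i|/|I|<1$, so $t<1$.

By Lemma 3, $E\setminus U_{2^{\aleph_0}}$ has dimension at most $s$, so it is $\mathcal H^t$-null. This proves part 1.

### Infinite measure

Let $k\ge2$ and $U_k\ne\emptyset$. Theorem 1 gives $\dim U_k=s$. The set $Y_k\subset U_k$ from §3 is a similar copy of $V$, so it is Borel and $\mathcal H^s(Y_k)>0$. It misses $I_m$, and each of its points has two codings with different first letters.

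For $w\in L$ and $y\in Y_k$, Lemma 4, (2) and (5) give $N(wcy)=N(cy)=k$. So the codings of $wcy$ are exactly those of $y$ preceded by $wc$, and their longest common prefix is $wc$. The sets $wcY_k\subset U_k$, $w\in L$, are therefore disjoint. Hence
$$\mathcal H^s(U_k)\ge\mathcal H^s(cY_k)\sum_{w\in L}r_w^s=\infty .\qquad∎$$

## 5. Complement: local dimensions

Nothing above depends on this section. Let $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$ be the self-similar probability measure with weights $p_i>0$, and put $p_w=p_{w_1}\cdots p_{w_n}$. Let $\underline D(x)$ and $\overline D(x)$ be the lower and upper limits of $\log\mu(B(x,\rho))/\log\rho$ as $\rho\to0$. For $y\in U_1$ with coding $\omega$, put
$$\omega|n=\omega_1\cdots\omega_n,\qquad \theta_n=\frac{\log p_{\omega|n}}{\log r_{\omega|n}}.$$

Theorem 3 of [1] asserts that $\underline D(y)=\liminf\theta_n$ always holds. This is false, so that theorem cannot be proved as stated. The following version retains all its other formulas. The point $y$ in part 1 is called unique in [1]; it can be replaced by its shifts, so we allow every choice.

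**Theorem 7.**

1. *Let $x\in U_k$ with $k$ finite, and write $x=wy$ with $y\in U_1$. Then*
$$\overline D(x)=\overline D(y)=\limsup\theta_n,\qquad \underline D(x)=\underline D(y)\le\liminf\theta_n.$$
*Equality holds in Case B, and can fail in Case A.*

2. *Every $x\in U_{\aleph_0}$ is $w1b$ with $u_1<\infty$, or $wma$ with $u_{m-1}<\infty$. The local dimension at $x$ exists and is, respectively,*
$$\min\Big\{\frac{\log p_m}{\log r_m},\frac{\log (p_2p_1^{v_1-1})}{u_1\log r_m}\Big\}\quad\text{or}\quad\min\Big\{\frac{\log p_1}{\log r_1},\frac{\log (p_{m-1}p_m^{u_{m-1}-1})}{v_{m-1}\log r_1}\Big\}.$$

*Proof.* **The counterexample.** Take the maps $x/3$, $(x+1)/3$, $(x+3)/3$, with weights $\frac14,\frac14,\frac12$. Then $f_{13}=f_{21}$ and $O=[\frac13,\frac12]$. Let $\omega$ be the concatenation, over $k\ge1$, of one letter $3$ followed by $k!$ letters $2$. Every tail of $\omega$ codes a point greater than $\frac12$, so $y=\pi(\omega)\in U_1$. Also $\theta_n\to\log4/\log3$.

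Let $n=k!$, and let $w$ be the prefix ending at the $k$th letter $3$. Its length $\ell$ is $o(n)$. The interval $f_wf_2^n(I)$ contains $y$ and has length $3^{-\ell-n}|I|$. It also contains $f_wf_2^nf_1(I)=f_wf_1f_3^n(I)$, so its mass is at least $4^{-\ell-1}2^{-n}$. Hence $\underline D(y)\le\log2/\log3<\lim\theta_n$.

**Removing the prefix.** For Borel $A\subset I$ we have $\mu(iA)\ge p_i\mu(A)$, with equality if $iA$ misses $O$. As in (3), if $u_i<\infty$, then
$$\mu(im^{u_i}A)\le\mu(m^{u_i}A)+\mu(1A).$$
Call a letter $i$ *bounded on* $T$ if there is $C$ with $\mu(iA)\le C\mu(A)$ for all Borel $A\subset T$. Every $i$ is bounded on $\{z\in I:iz\notin O\}$. By the inequalities above, if $1$ is bounded on $T$, then $i$ is bounded on $m^{u_i}T$.

Iterating this with $i=1$ shows that $1$ is bounded on compact subsets of $[a,b)$. Applying it once more, together with its mirror image and (1), shows that every letter is bounded on compact subsets of $(a,b)$. So $wy$ and $y$ have the same local dimensions whenever $y\in E\cap(a,b)$.

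Now suppose that $x=wb\ne b$ and $N(x)<\infty$. Write $x=w'ib$ with $i<m$. If $ib\in O$, then $ib=(i+1)1^{v_i}b$, so we may take $i=1$; and then $1b\notin O$ by (6). Thus we may assume $ib\notin O$. Small balls at $ib$ meet only $I_i$, so $b$, $ib$ and $x$ have the same local dimensions. The endpoint $a$ is symmetric.

**Part 2.** By (7), the previous step and symmetry, it suffices to treat $1b\in O$. Fix a small ball $B_0$ centred at $1b$, and put $B_n=h^nB_0$. Since $r_h=r_m^u$, self-similarity gives
$$\mu(B_{n+1})=p_h\,\mu(B_n)+p_1p_m^{(n+1)u}\mu(f_1^{-1}B_0).$$
The last factor is positive, so $\mu(B_n)^{1/n}\to\max\{p_h,p_m^u\}$. This is the stated formula.

**Points of $U_1$.** Write $y=(\omega|n)y_n$. The bound $\mu((\omega|n)I)\ge p_{\omega|n}$ gives $\underline D(y)\le\liminf\theta_n$ and $\overline D(y)\le\limsup\theta_n$.

Points of $\partial O$ have at least two codings, so $U_1\cap O=\emptyset$ by Corollary 5. If the points $y_n\in U_1$ stay a positive distance from $O$, then for small $\varepsilon$ each ball $B(y_n,\varepsilon)$ meets only one basic interval. Hence
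$$\mu\big(B(y,\varepsilon r_{\omega|n})\big)\le p_{\omega|n} \tag{10}$$
for all $n$, and both inequalities are equalities. This covers Case B, where $U_1$ is compact, and also every eventually periodic $\omega$.

For the remaining $\omega$, let $R$ bound all finite $u_i,v_i$, and put $S=\{1^lb,\ m^la:0\le l\le R\}$. If $z\in I$ and $iz\in S\cup\partial O$, then $z\in S$. Choose $2\varepsilon$ smaller than every distance between distinct points of $S\cup\bigcup_i iS$.

Call $n$ *good* if $B=B(y_n,\varepsilon)$ misses $S$. In that case $B\subset I$, and the image of $B$ under each nonempty suffix of $\omega|n$ misses $\partial O$. The centre of that image is outside $O$, so the whole image misses $O$. Thus (10) holds for good $n$.

For bad $n$, let $e_n\in S$ be the point within $\varepsilon$ of $y_n$. If $n$ and $n+1$ are both bad, the choice of $\varepsilon$ forces $e_n=\omega_{n+1}e_{n+1}$. So along a run of bad times, $\omega$ follows a coding of a point of $S$. Up to reflection and at most $R$ initial letters, these codings are $m^\infty$ and, if $1b\in O$, the sequences (6).

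Every run is finite, because $\omega$ is not eventually periodic. Since $\omega$ contains no overlap word, each run spells a power of $m$, of $h$, or of a mirror image of these, apart from boundedly many letters at its ends.

Therefore, between consecutive good times $n'<n''$, both $\log p_{\omega|n}$ and $\log r_{\omega|n}$ are affine in $n$ up to a uniformly bounded error. It follows that $\theta_n\le\max\{\theta_{n'},\theta_{n''}\}+C/n$ for $n'\le n\le n''$. So $\limsup\theta_n$ is attained along good times, and (10) gives $\overline D(y)\ge\limsup\theta_n$. ∎
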